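\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cfree}{$\{C_3,C_5\}$-free}
\newcommand{\eps}{\varepsilon}
\newcommand{\dhom}{\delta_{\hom}}
\newcommand{\Z}{\mathbb{Z}}

\title{Bounds on the homomorphism threshold of the pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the homomorphism threshold of $C_5$ lies between $10/71\approx0.141$ and $1/6\approx0.167$. The best previous bounds were $1/15\approx0.067$ and $8/41\approx0.195$. The upper bound comes from a structure theorem that holds below the minimum degree $n/5$ treated by Letzter and Snyder: a \cfree{} graph on $n$ vertices with minimum degree at least $(1/6+\eps)n$ is $4$-colourable or has a \cfree{} homomorphic image of bounded order.
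\end{abstract}

\section{Introduction}\label{sec:intro}

A graph that avoids a fixed subgraph and has large minimum degree often admits a description of bounded size. For instance, Andr\'asfai, Erd\H{o}s and S\'os \cite{aes} showed that a triangle-free graph on $n$ vertices is bipartite once its minimum degree exceeds $2n/5$. A question of Erd\H{o}s and Simonovits \cite{es} led to the \emph{chromatic threshold} $\delta_\chi(H)$, the infimum of those $d$ for which the $H$-free graphs $G$ with $\delta(G)\ge d|V(G)|$ have bounded chromatic number. Thomassen \cite{thomassen3,thomassen5} proved that $\delta_\chi(K_3)=1/3$ and $\delta_\chi(C_5)=0$, and Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{abgkm} found the chromatic threshold of every graph.

Thomassen \cite{thomassen3} also asked for a bounded description that itself avoids the forbidden graph. The \emph{homomorphism threshold} $\dhom(H)$ is the infimum of those $d$ for which there is a constant $C$ such that every $H$-free graph $G$ with $\delta(G)\ge d|V(G)|$ is homomorphic to an $H$-free graph on at most $C$ vertices. The definition for a family of forbidden graphs is the same. For cliques the two thresholds agree, by results of {\L}uczak \cite{luczak} and of Goddard and Lyle \cite{gl}. Further exact values were found only recently \cite{ghl,hrs}.

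Oberkampf and Schacht \cite{os} raised the problem for odd cycles. Letzter and Snyder \cite{ls} proved that every \cfree{} graph with minimum degree above $n/5$ is homomorphic to a generalised Andr\'asfai graph. They deduced that $\dhom(\{C_3,C_5\})=1/5$ and $\dhom(C_5)\le1/5$, and asked whether the latter bound is sharp. Ebsen and Schacht \cite{ebs} extended both statements about thresholds to longer odd cycles. Sankar \cite{sankar} showed by a topological argument that $\dhom(C_5)>0$, so the two thresholds differ for the pentagon.

Wang, Wang and Xu \cite{wwx} answered the question of Letzter and Snyder in the negative. Their bounds apply to all odd cycles of length at least five, and for the pentagon they read $1/1534\le\dhom(C_5)\le8/41$. A better lower bound follows from a theorem of Bourneuf, Steiner, Thomass\'e and Wigderson \cite{bstw}: the threshold for \cfree{} graphs to have $K_t$-free homomorphic images of bounded order is $1/(3t)$. Since $C_5$-free graphs are $K_5$-free, this gives $\dhom(C_5)\ge1/15$. For more background we refer to the survey of Huang and Liu \cite{hl}.

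Our main result improves both bounds.

\begin{thm}\label{thm:main}
We have $\dfrac{10}{71}\le\dhom(C_5)\le\dfrac16$.
\end{thm}

This reduces the ratio between the upper and lower bounds from about $2.93$ to less than $1.19$. We have not been able to determine the exact value.

The upper bound rests on a dichotomy. Below minimum degree $n/5$ there are \cfree{} graphs with no \cfree{} image of bounded order. We show that, down to $n/6$, the absence of such an image forces the graph to be $4$-colourable.

\begin{thm}\label{thm:dichotomy}
For every $\eps>0$ there is a constant $C$ with the following property. If $G$ is a \cfree{} graph on $n$ vertices with $\delta(G)\ge(1/6+\eps)n$, then $G$ is $4$-colourable or is homomorphic to a \cfree{} graph on at most $C$ vertices.
\end{thm}

The lower bound comes from an explicit construction, which is also triangle-free.

\begin{thm}\label{thm:construction}
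For every $C$ and every $\eps>0$ there are arbitrarily large \cfree{} graphs $G$ with $\delta(G)\ge(10/71-\eps)|V(G)|$ that are not homomorphic to any $C_5$-free graph on at most $C$ vertices.
\end{thm}

\subsection{Organisation and Notation}

Section~\ref{sec:overview} states the main lemmas and shows how the theorems fit together. The two lemmas behind Theorem~\ref{thm:dichotomy} are proved in Sections~\ref{sec:finding} and~\ref{sec:colouring}. Sections~\ref{sec:labellings} and~\ref{sec:five-sets} prepare the construction, and Section~\ref{sec:construction} contains the proof of Theorem~\ref{thm:construction}. Section~\ref{sec:final} lists some open questions.

Graphs are finite and simple unless stated otherwise. We write $N(x)$ for the neighbourhood of a vertex $x$. For a set $S$ of vertices, $N(S)$ is the set of all vertices with a neighbour in $S$; it may intersect $S$. We write $e(X,Y)$ for the number of ordered pairs $(x,y)\in X\times Y$ such that $xy$ is an edge. We often use the fact that a graph is \cfree{} if and only if it has no closed walk of length five.

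\section{Overview}\label{sec:overview}

The two alternatives in Theorem~\ref{thm:dichotomy} are linked by the following configuration.

\begin{defn}\label{def:separated}
Let $G$ be a graph on $n$ vertices and let $\gamma>0$. A triple $(u,v,w)$ of vertices is \emph{$\gamma$-separated} if any two of $N(u)$, $N(v)$, $N(w)$ share at most $\gamma n$ vertices, and
\[
e(N(u),N(v))+e(N(u),N(w))\le\gamma^2n^2.
\]
\end{defn}

Such a triple must be present when there is no small \cfree{} image.

\begin{lem}\label{lem:finding}
For every $\gamma>0$ there is a constant $C$ with the following property. If $G$ is a \cfree{} graph on $n$ vertices with $\delta(G)\ge n/6$, then $G$ has a $\gamma$-separated triple or is homomorphic to a \cfree{} graph on at most $C$ vertices.
\end{lem}

A single such triple is enough to colour the whole graph.

\begin{lem}\label{lem:colouring}
Let $\eps>0$, and let $G$ be a \cfree{} graph on $n$ vertices with $\delta(G)\ge(1/6+\eps)n$. If $G$ has an $(\eps/2)$-separated triple, then $G$ is $4$-colourable.
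\end{lem}

Theorem~\ref{thm:dichotomy} is immediate from these two lemmas, with $\gamma=\eps/2$. To pass to $C_5$-free graphs we use the following result.

\begin{lem}[Letzter and Snyder {\cite[Section~7]{ls}}]\label{lem:triangles}
For every $\eps>0$ there is $n_0$ such that every $C_5$-free graph on $n\ge n_0$ vertices with minimum degree at least $(1/6+\eps)n$ is triangle-free.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound follows from Theorem~\ref{thm:construction}. For the upper bound, fix $\eps>0$ and let $G$ be a $C_5$-free graph on $n$ vertices with $\delta(G)\ge(1/6+\eps)n$. If $n<n_0$, then $G$ is its own image of bounded order. Otherwise $G$ is \cfree{} by Lemma~\ref{lem:triangles}. By Theorem~\ref{thm:dichotomy} it is homomorphic to $K_4$ or to a \cfree{} graph of bounded order, and both targets are $C_5$-free.
\end{proof}

We now turn to the ingredients of Theorem~\ref{thm:construction}. Given a graph $F$, its \emph{generalised Mycielskian} $\mu(F)$ has three vertices $x,x',x''$ for each $x\in V(F)$, and one further vertex, the \emph{apex}. For every ordered pair $(x,y)$ of adjacent vertices of $F$, it has the edges $xy$, $xy'$ and $x'y''$. In addition, the apex is joined to every vertex $x''$. Note that $\mu(K_2)=C_7$. Throughout the paper we put
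\[
M=\mu(C_7)\qquad\text{and}\qquad\Gamma=\mu(M).
\]

\begin{prop}\label{prop:gamma}
The graph $\Gamma$ is \cfree{} and is not $4$-colourable.
\end{prop}

\begin{proof}
We show that $\mu(F)$ is \cfree{} whenever $F$ is. A closed walk in $\mu(F)$ that avoids the apex projects to a closed walk of the same length in $F$. Every odd closed walk in $\mu(F)$ uses an edge of $F$, because the other edges form a bipartite graph. The apex is at distance at least three from $V(F)$, so an odd closed walk through it has length at least seven. This proves the first assertion.

A theorem of Stiebitz \cite{stiebitz} (see also \cite{ms}) states that applying $\mu$ to $K_2$ a total of $s$ times gives a graph of chromatic number at least $s+2$. The second assertion is the case $s=3$.
\end{proof}

Generalised Mycielskians also appear in \cite{bstw,wwx}, and a weighted copy of $M$ was used by B\"ottcher, Frankl, Mergoni Cecchelli, Parczyk and Skokan \cite{bfmps} as a dense $4$-chromatic example. The new point is that $\Gamma$ can be weighted so that five of its subsets can serve as the neighbourhoods of the vertices of a pentagon, without creating any other short odd cycle.

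\begin{lem}\label{lem:five-sets}
There are non-negative integer weights on $V(\Gamma)$, with total $142$, such that the neighbourhood of every vertex has weight at least $20$. Moreover, there are sets $A_i\subseteq V(\Gamma)$, $i\in\Z_5$, each of weight $20$, such that the following hold for every $i$.
\begin{enumerate}[\upshape(a)]
\item $A_i$ is contained in the neighbourhood of some vertex $r_i$.
\item $A_i$ is disjoint from $A_j$ for every $j\ne i$.
\item No vertex has neighbours in both $A_i$ and $A_{i+1}$.
\item There is no edge between $A_i$ and $A_{i+2}$.
\item There is an edge between $A_i$ and $A_{i+1}$.
\end{enumerate}
\end{lem}

We shall attach a subdivided clique to these sets in such a way that every small homomorphic image contains a closed walk of length five. In a $C_5$-free image this walk must run around a triangle, and from that triangle we shall obtain a $4$-colouring of $\Gamma$. For this we follow Sankar \cite{sankar} in using invariants of walks that do not change when the walk is moved across a $4$-cycle. For the pentagon these can be taken in a form that yields exactly four colours.

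A \emph{labelling} of a graph is a map $\lambda$ from its edges to $\Z_2^2$. For a walk $W$, let $\lambda(W)$ be the sum of the labels along $W$, counted with multiplicity. We call $\lambda$ \emph{flat} if $\lambda(W)=0$ for every closed walk $W$ of length four.

\begin{lem}\label{lem:label-target}
Let $T$ be a triangle in a $C_5$-free graph $H$. Then $H$ has a flat labelling $\lambda$ such that every label is non-zero and $\lambda(T)=0$.
\end{lem}

\begin{lem}\label{lem:label-source}
If $\lambda$ is a flat labelling of $\Gamma$, then $\lambda(W)=0$ for every closed walk $W$ of even length.
\end{lem}

\section{Finding a separated triple}\label{sec:finding}

Let $G$ be a graph on $n$ vertices. For real functions on $V(G)$ put $\langle f,g\rangle=\frac1n\sum_y f(y)g(y)$, and let $\|\cdot\|$ be the associated norm. To each vertex $x$ we attach the function
\[
f_x(y)=\frac{|N(x)\cap N(y)|}{n}.
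\]
Then $\|f_x\|\le1$, and for all vertices $u$ and $x$ we have
\begin{equation}\label{eq:edges}
e(N(u),N(x))=n^2\langle\mathbf 1_{N(u)},f_x\rangle .
\end{equation}
The next proposition is a form of the weak regularity lemma, as interpreted by Lov\'asz and Szegedy \cite{lsz}. We include a short proof.

\begin{prop}\label{prop:partition}
For every $\eta>0$ there is $k$ such that the vertex set of every graph can be partitioned into at most $k$ parts so that $\|f_x-f_y\|\le\eta$ whenever $x$ and $y$ are in the same part.
\end{prop}

\begin{proof}
Let $\theta_1,\dots,\theta_n$ be the eigenvalues of the adjacency matrix. Let $e_1,\dots,e_n$ be corresponding eigenvectors, orthonormal for the standard inner product, and put $\xi_i(x)=\theta_ie_i(x)/\sqrt n$. Then $\sum_i\xi_i(x)^2=|N(x)|/n\le1$. Since $nf_x$ is the column indexed by $x$ in the square of the adjacency matrix,
\[
\|f_x-f_y\|^2=\sum_i(\theta_i/n)^2\bigl(\xi_i(x)-\xi_i(y)\bigr)^2.
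\]
Let $I=\{i:|\theta_i|>\eta n/4\}$. The indices outside $I$ contribute at most $\eta^2/4$ to this sum. Also $|I|\le16/\eta^2$, because $\sum_i\theta_i^2\le n^2$. Divide the unit ball of $\mathbb R^I$ into sets of diameter at most $\eta/2$, whose number is bounded in terms of $\eta$. Classify each vertex $x$ by the set containing $(\xi_i(x))_{i\in I}$. As $|\theta_i|\le n$, two vertices in the same class satisfy $\|f_x-f_y\|^2\le\eta^2/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finding}]
Apply Proposition~\ref{prop:partition} with $\eta=\gamma^2/36$, and let $\tau_0(x)$ be the index of the part containing $x$. For $j=0,1,2$ define
\[
\tau_{j+1}(x)=\bigl(\tau_j(x),\{\tau_j(y):y\in N(x)\}\bigr).
\]
The value of $\tau_3$ determines those of $\tau_0,\tau_1,\tau_2$, and it divides $V(G)$ into at most $C$ non-empty classes, where $C$ depends only on $\gamma$. Let $H$ be the graph on these classes, with loops allowed, in which two classes are adjacent if some edge of $G$ joins them. Then $G$ is homomorphic to $H$. If $H$ has no closed walk of length five, then it has no loops and is \cfree{}, and we are done. So suppose that $X_0X_1X_2X_3X_4X_0$ is a closed walk in $H$.

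\begin{claim}\label{claim:lift}
If $Y_0Y_1Y_2Y_3$ is a walk in $H$ and $x_0\in Y_0$, then $G$ has a walk $x_0x_1x_2x_3$ such that, for each $j$, the function $\tau_{3-j}$ takes the same value at $x_j$ as on $Y_j$.
\end{claim}

\begin{proof}
Suppose that $x_j$ has been chosen, where $j\le2$. Take an edge $ab$ with $a\in Y_j$ and $b\in Y_{j+1}$. Since $\tau_{3-j}(x_j)=\tau_{3-j}(a)$, the vertex $x_j$ has a neighbour $x_{j+1}$ with $\tau_{2-j}(x_{j+1})=\tau_{2-j}(b)$.
\end{proof}

Fix $u\in X_0$. Applying the claim to $X_0X_1X_2X_3$ and to $X_0X_4X_3X_2$, we obtain walks
\[
u\,x\,w^*\,v\qquad\text{and}\qquad u\,y\,v^*\,w
\]
in $G$. Here $v$ and $v^*$ lie in the part that contains $X_3$, while $w$ and $w^*$ lie in the part that contains $X_2$. Hence $\|f_v-f_{v^*}\|\le\eta$ and $\|f_w-f_{w^*}\|\le\eta$. We check that $(u,v,w)$ is $\gamma$-separated, using three times that $G$ has no closed walk of length five.

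First, $u$ is joined to each of $v$ and $w$ by a walk of length three. Therefore $N(u)$ is disjoint from $N(v)$ and from $N(w)$.

Second, $u$ is joined to $v^*$ by a walk of length two, so $e(N(u),N(v^*))=0$. By \eqref{eq:edges} and the Cauchy--Schwarz inequality, $e(N(u),N(v))\le\eta n^2$. Likewise $e(N(u),N(w))\le\eta n^2$, so the sum of the two is at most $\gamma^2n^2$.

Third, $v$ is adjacent to $w^*$, so no vertex shares a neighbour with $v$ and also shares a neighbour with $w^*$. Thus $\langle f_v,f_{w^*}\rangle=0$, and so $\langle f_v,f_w\rangle\le\eta$. Let $Z=N(v)\cap N(w)$, and put $g(a)=|N(a)\cap Z|/n$ for $a\in V(G)$. Then $0\le g\le f_v$ and $g\le f_w$, and by the minimum degree condition the mean of $g$ is at least $|Z|/(6n)$. It follows that
\[
\left(\frac{|Z|}{6n}\right)^2\le\|g\|^2\le\langle f_v,f_w\rangle\le\frac{\gamma^2}{36},
\]
which gives $|Z|\le\gamma n$.
\end{proof}

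\section{Colouring from a separated triple}\label{sec:colouring}

Our colour classes come from the following observation. The special case $S=N(x)$ is the usual tool for colouring dense \cfree{} graphs (see \cite{bstw,wwx}).

\begin{obs}\label{obs:independent}
Let $S$ be a set of vertices in a \cfree{} graph. If any two vertices of $S$, not necessarily distinct, have a common neighbour, then $N(S)$ is independent.
\end{obs}

\begin{proof}
An edge inside $N(S)$ extends to a walk of length three with both ends in $S$. A common neighbour of the ends completes a closed walk of length five.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colouring}]
Put $\gamma=\eps/2$ and $d=(1/6+\eps)n$, so that $n=6d-12\gamma n$. Let $(u,v,w)$ be a $\gamma$-separated triple. Let $A$ be the set of vertices in $N(u)$ with at most $\gamma n$ neighbours in $N(v)\cup N(w)$. By Definition~\ref{def:separated} we have $|N(u)\setminus A|\le\gamma n$, and hence $|A\cup N(v)\cup N(w)|\ge3d-4\gamma n$. The complement $D$ of this union therefore satisfies
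\begin{equation}\label{eq:D}
|D|\le3d-8\gamma n<3(d-\gamma n).
\end{equation}
Let $U$ be the set of vertices of $G$ with at most $\gamma n$ neighbours outside $D$. We record three facts.
\begin{enumerate}[(i)]
\item $A\subseteq U$. This holds by the definition of $A$, since $N(u)$ is independent.
\item $V(G)=U\cup N(A)\cup N(N(v))\cup N(N(w))$, and the last three of these sets are independent by Observation~\ref{obs:independent}.
\item No three vertices of $U$ have pairwise disjoint neighbourhoods. This follows from \eqref{eq:D}, since each vertex of $U$ has at least $d-\gamma n$ neighbours in $D$.
\end{enumerate}

If $U$ is independent, then $G$ is $4$-colourable by (ii). Otherwise let $xy$ be an edge inside $U$, and define
\[
S_x=\{s\in U:N(s)\cap N(x)=\emptyset\},\qquad
S_y=\{s\in U:N(s)\cap N(y)=\emptyset\}.
\]
A vertex whose neighbourhood meets both $N(x)$ and $N(y)$ lies on a closed walk of length five, so $U=S_x\cup S_y$. By (iii), any two vertices of $S_x$ have a common neighbour, and the same is true of $S_y$. Thus $N(S_x)$ and $N(S_y)$ are independent by Observation~\ref{obs:independent}. Their union is $N(U)$, which can therefore be coloured with two colours.

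It remains to show that $G'=G-N(U)$ is bipartite. Any vertex of $U$ that belongs to $G'$ is isolated in $G'$. By (i) we have $N(A)\subseteq N(U)$, so by (ii) every other vertex of $G'$ lies in one of the two independent sets $N(N(v))$ and $N(N(w))$. Hence $G'$ is bipartite and $G$ is $4$-colourable.
\end{proof}

\section{Flat labellings}\label{sec:labellings}

\begin{proof}[Proof of Lemma~\ref{lem:label-target}]
Choose two vertices $a,b$ of $T$ for which $S=N(a)\cap N(b)$ is as large as possible, and let $Q$ be the subgraph induced by $\{a,b\}\cup S$. Then $Q$ contains $T$, and every edge of $Q$ lies in a triangle of $Q$.

The graph $Q$ is $4$-colourable. This is clear if $|S|\le2$. If $|S|\ge3$, then $S$ is independent, since an edge $s_1s_2$ in $S$ and a third vertex $s_3\in S$ would give the $5$-cycle $(a\,s_1s_2\,b\,s_3)$.

\begin{claim}\label{claim:block}
Every $4$-cycle of $H$ that uses an edge of $Q$ is contained in $Q$.
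\end{claim}

\begin{proof}
We first show that no vertex outside $Q$ has two neighbours in $Q$. If $|S|=1$, this follows from the choice of $a$ and $b$. Suppose that $|S|\ge2$. The two neighbours cannot be $a$ and $b$, by the definition of $S$. Every other pair of vertices of $Q$ is joined by a path of length three in $Q$, of the form $s_1abs_2$, $as_1bs_2$ or $bs_1as_2$ with $s_1,s_2\in S$. A common neighbour outside $Q$ would close this path into a $5$-cycle.

So a $4$-cycle that contradicts the claim consists of an edge $xy$ of $Q$ and a path of length three whose inner vertices are both outside $Q$. Replacing $xy$ by the other two edges of a triangle of $Q$ gives a $5$-cycle, a contradiction.
\end{proof}

Fix a proper colouring $\kappa\colon V(Q)\to\Z_2^2$ and a non-zero element $\alpha\in\Z_2^2$. Give each edge $xy$ of $Q$ the label $\kappa(x)+\kappa(y)$, and give every other edge of $H$ the label $\alpha$. All labels are non-zero. They sum to zero around every cycle in $Q$, and in particular around $T$. By Claim~\ref{claim:block}, a $4$-cycle not contained in $Q$ has sum $4\alpha=0$. Finally, a closed walk of length four that is not a cycle uses each edge an even number of times. So the labelling is flat.
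\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:label-source}]
Let $B$ be the bipartite double cover of $\Gamma$, with the labelling inherited from $\Gamma$. This labelling is flat, and every even closed walk in $\Gamma$ lifts to a closed walk in $B$. So it suffices to find $h\colon V(B)\to\Z_2^2$ such that
\begin{equation}\label{eq:potential}
\lambda(ab)=h(a)+h(b)\qquad\text{for every edge $ab$ of $B$.}
\end{equation}

The graph $B$ consists of eight layers $L_0,\dots,L_7$, with edges only between consecutive layers. The layers $L_0=\{p_0\}$ and $L_7=\{p_7\}$ contain the two copies of the apex, which are joined to all of $L_1$ and $L_6$, respectively. For $1\le j\le6$ we may write $L_j=\{x_j:x\in V(M)\}$, where $x_1,\dots,x_6$ are copies of $x'',x',x,x,x',x''$, in this order. For $1\le j\le5$, the vertices $x_j$ and $y_{j+1}$ are adjacent exactly when $xy\in E(M)$. We also write $x_0=p_0$ for every $x\in V(M)$.

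Put $h(p_0)=0$ and $h(x_1)=\lambda(p_0x_1)$. Let $2\le j\le6$, and suppose that $h$ has been defined on $L_0\cup\dots\cup L_{j-1}$ so that \eqref{eq:potential} holds there. For $x\in V(M)$ and a neighbour $y$ of $x$ in $M$,
\[
h(y_{j-1})+\lambda(y_{j-1}x_j)=h(x_{j-2})+\lambda(x_{j-2}\,y_{j-1}\,x_j).
\]
By flatness the right-hand side does not depend on $y$. Taking it to be $h(x_j)$ extends \eqref{eq:potential} to $L_j$.

For the last layer, let $y\in V(M)$ and let $x$ be a neighbour of $y$ in $M$. Then
\[
h(x_6)+\lambda(x_6p_7)=h(y_5)+\lambda(y_5\,x_6\,p_7).
\]
By flatness this has the same value for all neighbours $x$ of $y$. Since $M$ is connected and not bipartite, any two of its vertices are joined by a walk of even length. Hence $h(x_6)+\lambda(x_6p_7)$ is the same for all $x\in V(M)$, and we take it to be $h(p_7)$.
\end{proof}

\section{Five sets in a weighted Mycielskian}\label{sec:five-sets}

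We denote the vertices of $M$ by $a_j,b_j,c_j$ $(j\in\Z_7)$ and $z$, so that its edges are
\[
a_ja_{j\pm1},\qquad a_jb_{j\pm1},\qquad b_jc_{j\pm1},\qquad c_jz .
\]
The vertices of $\Gamma$ are $x,x',x''$ for $x\in V(M)$, together with the apex $p$.

\begin{proof}[Proof of Lemma~\ref{lem:five-sets}]
We begin with two weightings $\omega$ and $\sigma$ of $M$. The first is given by $\omega(z)=15$ and the following table.
\[
\begin{array}{c|ccccccc}
j&0&1&2&3&4&5&6\\ \hline
\omega(a_j)&10&10&5&5&10&5&5\\
\omega(b_j)=\omega(c_j)&0&0&5&5&0&5&5
\end{array}
\]
Its total is $105$, and $\omega(N_M(x))\ge20$ for every $x\in V(M)$. For the vertices $a_j$ and $b_j$ this holds because each column of the table sums to $10$. For $c_j$ it holds because every pair $\{j-1,j+1\}$ meets $\{2,3,5,6\}$. For $z$ it holds because the last row sums to $20$.

The second weighting is given by
\[
\sigma(a_0)=\sigma(a_2)=\sigma(a_3)=\sigma(b_6)=\sigma(z)=3,\qquad\sigma(c_6)=5,
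\]
and $\sigma=0$ elsewhere. Its total is $20$, and $\sigma\le\omega$. Moreover, $\sigma(N_M(x))\ge3$ for every $x\in V(M)$. For $a_j$ and $b_j$ this holds because every pair $\{j-1,j+1\}$ meets $\{0,2,3,6\}$. Each $c_j$ is adjacent to $z$, and $z$ is adjacent to $c_6$.

Now weight $\Gamma$ as follows. For $x\in V(M)$, give $x$ the weight $\omega(x)-\sigma(x)$, and give each of $x'$ and $x''$ the weight $\sigma(x)$. Give $p$ the weight $17$. The total is $105+20+17=142$. The neighbourhoods of $x$ and of $x'$ both have weight $\omega(N_M(x))\ge20$. The neighbourhood of $x''$ has weight $17+\sigma(N_M(x))\ge20$, and that of $p$ has weight $20$.

The sets $A_i$ and the vertices $r_i$ are listed below, together with the weights of the elements of $A_i$ and an edge from $A_i$ to $A_{i+1}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|c|c}
i&A_i&\text{weights}&r_i&\text{edge}\\ \hline
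0&\{a_0,\ a_0'',\ a_5,\ b_5\}&7,\ 3,\ 5,\ 5&a_6'&a_0a_1\\
1&\{a_1,\ a_6,\ c_6'\}&10,\ 5,\ 5&b_0&c_6'z\\
2&\{z,\ z',\ b_2\}&12,\ 3,\ 5&c_1&zc_2\\
3&\{c_2,\ c_3,\ c_5,\ c_6''\}&5,\ 5,\ 5,\ 5&z'&c_6''p\\
4&\{p,\ b_6'\}&17,\ 3&c_0''&pa_0''
\end{array}
\]
Each $A_i$ has weight $20$, and (a), (b) and (e) can be read from the table.

The vertices $r_0r_1r_2r_3r_4$ form a path in $\Gamma$. By (a), a failure of (c) for some $i\in\{0,1,2,3\}$, or of (d) for some $i\in\{0,1,2\}$, would therefore give a closed walk of length five, contrary to Proposition~\ref{prop:gamma}.

Three cases remain. The set $N(A_4)$ consists of $a_0,a_5,c_0,c_5$ and all the vertices $x''$. The set $N(A_0)$ consists of $p$ and the vertices $x$ and $x'$ with
\[
x\in\{a_1,a_4,a_6,b_1,b_4,b_6,c_4,c_6\}.
\]
Thus $N(A_4)\cap N(A_0)=\emptyset$, which is (c) for $i=4$. Also $A_3\cap N(A_0)=\emptyset$ and $N(A_4)\cap A_1=\emptyset$, which is (d) for $i=3$ and $i=4$.
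\end{proof}

\section{The proof of Theorem~\ref{thm:construction}}\label{sec:construction}

We may assume that $C\ge2$ is an integer. Let $L$ be obtained from $K_{C+1}$ by replacing every edge with a path of length five, and call the original vertices \emph{branch vertices}. Define $\pi\colon V(L)\to\Z_5$ by giving the branch vertices the value $0$ and the inner vertices of each path the values $1,2,3,4$, in order from one of its ends. The values of $\pi$ at adjacent vertices differ by $\pm1$.

Let $G_0$ be obtained from disjoint copies of $\Gamma$ and $L$ by joining each $t\in V(L)$ to every vertex of $A_{\pi(t)}$. Below, (a)--(e) refer to Lemma~\ref{lem:five-sets}.

\begin{claim}\label{claim:free}
The graph $G_0$ is \cfree{}.
\end{claim}

\begin{proof}
Suppose not, and choose a closed walk of length five with as few of its five positions in $L$ as possible. It meets both $\Gamma$ and $L$, since $\Gamma$ is \cfree{} and $L$ has girth $15$. A vertex $t$ of $L$ that is preceded and followed by vertices of $\Gamma$ could be replaced by $r_{\pi(t)}$, by (a). So every maximal segment of the walk inside $L$ has at least two positions. Two such segments would require at least six positions in total, so there is exactly one.

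Let this segment have $s\in\{1,2,3\}$ edges, and let $i$ and $j$ be the values of $\pi$ at its ends. The remaining positions form a walk of length $3-s$ in $\Gamma$ between $A_i$ and $A_j$. If $s=1$, then $j=i\pm1$, contradicting (c). If $s=2$, then either $j=i\pm2$, contradicting (d), or $j=i$, in which case (a) gives a triangle in $\Gamma$. If $s=3$, then $j-i\in\{\pm1,\pm3\}$, so $j\ne i$, contradicting (b).
\end{proof}

\begin{claim}\label{claim:no-image}
The graph $G_0$ is not homomorphic to a $C_5$-free graph on at most $C$ vertices.
\end{claim}

\begin{proof}
Suppose that $\varphi$ is a homomorphism from $G_0$ to such a graph $H$. Two branch vertices have the same image. The path between them is mapped to a closed walk $W=h_0h_1h_2h_3h_4h_0$ in which $h_i$ is adjacent to every vertex of $\varphi(A_i)$. As $W$ is not a $5$-cycle, $h_i=h_{i+2}$ for some $i$. So $W$ consists of a triangle $T$ and an edge traversed twice. Let $\lambda$ be the labelling given by Lemma~\ref{lem:label-target} for $T$. Then $\lambda(W)=0$.

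Label each edge $xy$ of $\Gamma$ by $\lambda^*(xy)=\lambda(\varphi(x)\varphi(y))$. This is a flat labelling of $\Gamma$ in which every label is non-zero. By (e), for each $i\in\Z_5$ there is an edge $u_iv_{i+1}$ with $u_i\in A_i$ and $v_{i+1}\in A_{i+1}$. By (a),
\[
W^*=v_0r_0u_0\;v_1r_1u_1\;v_2r_2u_2\;v_3r_3u_3\;v_4r_4u_4\;v_0
\]
is a closed walk of length $15$ in $\Gamma$. The flatness of $\lambda$ gives
\[
\lambda^*(v_ir_iu_i)=\lambda\bigl(\varphi(v_i)\,h_i\,\varphi(u_i)\bigr)
\qquad\text{and}\qquad
\lambda\bigl(h_i\,\varphi(u_i)\,\varphi(v_{i+1})\,h_{i+1}\bigr)=\lambda(h_ih_{i+1}).
\]
Summing over $i$, we find that $\lambda^*(W^*)=\lambda(W)=0$.

By Lemma~\ref{lem:label-source}, every even closed walk in $\Gamma$ has sum zero. An odd closed walk can be joined to $W^*$ by a path traversed in both directions, which produces an even closed walk with the same sum. So every closed walk in $\Gamma$ has sum zero.

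For $x\in V(\Gamma)$, let $\kappa(x)\in\Z_2^2$ be the sum of the labels along a walk from $p$ to $x$. This does not depend on the walk. For every edge $xy$ we have $\kappa(x)+\kappa(y)=\lambda^*(xy)\ne0$. Hence $\kappa$ is a proper $4$-colouring of $\Gamma$, contradicting Proposition~\ref{prop:gamma}.
\end{proof}

Finally, let $m$ be a positive integer. Form a blow-up $G$ of $G_0$ by replacing each vertex of $\Gamma$ of positive weight $k$ with an independent set of size $km$, and keeping a single copy of every other vertex. Then $G$ has $142m+c$ vertices, where $c$ depends only on $C$. By Lemma~\ref{lem:five-sets}, the neighbours in $\Gamma$ of any vertex of $G_0$ have total weight at least $20$, so $\delta(G)\ge20m$. For all large $m$ this is at least $(10/71-\eps)|V(G)|$.

The graph $G$ is homomorphic to $G_0$, so it is \cfree{} by Claim~\ref{claim:free}. It also contains $G_0$, so by Claim~\ref{claim:no-image} it is not homomorphic to any $C_5$-free graph on at most $C$ vertices. This proves Theorem~\ref{thm:construction}.\qed

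\section{Final remarks}\label{sec:final}

The value of $\dhom(C_5)$ remains open. Our upper bound uses the constant $1/6$ in an essential way twice: to exclude triangles in Lemma~\ref{lem:triangles}, and in \eqref{eq:D}, to ensure that $D$ is too small to contain three disjoint neighbourhoods. A better bound by this method would have to overcome both obstacles. We suspect that the truth is closer to the lower bound.

\begin{qn}
Is it true that $\dhom(C_5)\le1/7$?
\end{qn}

Both halves of our argument turn on $4$-colourability. Let $\delta_\chi(C_5,4)$ be the infimum of those $d$ for which every sufficiently large $C_5$-free graph $G$ with $\delta(G)\ge d|V(G)|$ is $4$-colourable. Since $K_4$ is $C_5$-free, we have $\dhom(C_5)\le\delta_\chi(C_5,4)$. The best upper bound we know on the latter is $8/41$, from \cite{wwx}. Theorem~\ref{thm:dichotomy} does not improve it, because its second alternative might include graphs that are not $4$-colourable.

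\begin{qn}
Is it true that $\delta_\chi(C_5,4)\le1/6$? Is $\dhom(C_5)$ equal to $\delta_\chi(C_5,4)$?
\end{qn}

\end{document}
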